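\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Nbar}{\overline{N}}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{A Turing bound for the modular surface, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Booker and Platt gave a computer-assisted proof of an explicit upper bound
for the mean over $[0,T]$ of the remainder in Weyl's law for $\PSL(2,\Z)$,
valid for all $T>1$. We give a short argument that applies the trace formula
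once and needs no computer. It proves their inequality, with the same
constants, for $T\ge10^5$. For $1<T<10^5$ it proves the inequality only with
an additional term $3/T$, which still suffices for Turing's method.
\end{abstract}

\maketitle

\section{Introduction}
Turing \cite{turing} observed that a list of zeros of the Riemann
zeta-function can be proved complete by means of an explicit bound for the
integrated remainder in the zero-counting formula. For Selberg zeta-functions
a bound of this kind, with unspecified constants, is due to Selberg and Hejhal
\cite[Ch.~10, Thm.~2.29]{hejhal}. An explicit version for the modular group
is stated by Then \cite{then}, who attributes it to Booker and
Str\"ombergsson. The only proof that we know of is that of Booker and Platt
\cite{BP}.

Write $\frac14+r_j^2$, with $0<r_1\le r_2\le\cdots$, for the cuspidal
eigenvalues of the Laplacian on $\PSL(2,\Z)\backslash\H$. Put
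$N(t)=\#\{j:r_j\le t\}$ and $S(t)=N(t)-\Nbar(t)$, where
$$
\Nbar(t)=\frac{t^2}{12}-\frac{2t}{\pi}\log\frac{t}{e\sqrt{\pi/2}}
-\frac{131}{144}.
$$
The main theorem of \cite{BP} asserts that, for every $T>1$,
\begin{equation}\label{eq:BP}
\frac1T\int_0^TS(t)\dif t\le E(T):=
\left(1+\frac{6.59125}{\log T}\right)\left(\frac{\pi}{12\log T}\right)^2.
\end{equation}
The proof there treats $T\le10^6$ by three separate machine computations. The
argument for $T\ge10^6$ also depends on a computer, both for the positivity
of a test function and for a constant that is bounded using rigorous
quadrature and a table of about $10^5$ class numbers. We prove the following
without any of these.

\begin{theorem}\label{th:main}
The inequality \eqref{eq:BP} holds for all $T\ge10^5$. Moreover, for all
$T>1$,
\begin{equation}\label{eq:all}
\frac1T\int_0^TS(t)\dif t\le E(T)+\frac3T.
\end{equation}
\end{theorem}

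In Turing's method the term $3/T$ lowers the certified height by $3$. For
example, Booker and Platt certify Str\"ombergsson's list of spectral
parameters up to $177.75$. From the two integrals that they record for this
purpose, we get:

\begin{corollary}\label{cor:list}
The list used in \cite{BP} contains every $r_j\le174$.
\end{corollary}

The idea of the proof is as follows. We have
$\int_0^TN(t)\dif t=\sum_jh_0(r_j)$, where
$$
h_0(r)=\max(0,T-|r|)=\tfrac12|r-T|+\tfrac12|r+T|+|r|-2|r|.
$$
In the first three terms on the right we replace the absolute value by an
entire majorant $W$ with $W''$ positive definite. In the last we replace it by
an elementary minorant $U$. Because $1+\cos Tu\ge0$, the resulting majorant of
$h_0$ has non-positive Fourier transform at the length of every closed
geodesic. So the geodesics can simply be dropped from the trace formula.

\begin{remarks}\
\begin{enumerate}
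\item Theorem~\ref{th:main} falls short of the full theorem of \cite{BP}:
\emph{we do not remove the term $3/T$ for $1<T<10^5$.} Some precise numerical
input seems unavoidable there, since near $T=20.6863$ the two sides of
\eqref{eq:BP} differ by less than $10^{-8}$. For $T\le100$, the check in
\cite[\S6.4]{BP} uses only the list of $r_j$ and its completeness, and
Corollary~\ref{cor:list} supplies the latter. For $100<T<10^5$, the inequality
\eqref{eq:BP} still rests on the computations in \cite[\S\S6.2, 6.5]{BP} and
the analysis behind them. We have not repeated any of these computations, and
Theorem~\ref{th:main} does not use them.
\item The plan of majorizing $h_0$ in the trace formula comes from \cite{BP}.
So does the idea of bounding the oscillating geodesic sum by its value at
$T=0$ \cite[Prop.~4.5]{BP}, which we build into the test function. Imposing
signs on both a function and its Fourier transform is the method of linear
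programming bounds; see \cite{CE} and, for hyperbolic surfaces, \cite{FBP}.
\item Booker and Platt use Littmann's extremal majorant \cite{littmann}, with
a band-limited correction to improve its decay. Our $W$ is a version of the
same function with a Gaussian factor. We obtain it by integrating minorants of
the Poisson kernel, which without the Gaussian are those of Carneiro, Chirre
and Milinovich \cite{CCM}. Integration over a parameter, and interpolation at
the zeros of a function such as $e^{-z^2}\cos^2Lz$, are established devices in
one-sided approximation; see \cite{CV,CL}.
\item The proof also shows that $6.59125$ may be replaced by $4.061+o(1)$ as
$T\to\infty$; see \eqref{eq:large}.
\end{enumerate}
\end{remarks}

Section~\ref{sec:trace} states the trace formula, and Section~\ref{sec:main}
estimates its main term at $h_0$. In Section~\ref{sec:upper} we construct $W$
and $U$ and apply the formula. The constant contributed by $U$ is bounded in
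Section~\ref{sec:B}, and Section~\ref{sec:verify} completes the proofs. Every
decimal in the proof of Theorem~\ref{th:main} can be checked on a pocket
calculator.

\section{The trace formula}\label{sec:trace}
Write $\hat h(u)=\int_\R h(r)e^{-iru}\dif r$ and $\psi=\Gamma'/\Gamma$, and
let $\gamma$ be Euler's constant. We use two classical facts about the
spectrum. The first is that $\frac14+r_1^2\ge\frac32\pi^2$
\cite[Thm.~11.4]{iwaniec}, so the $r_j$ are real and exceed $3$. The second is
the trace formula \cite[Ch.~11]{hejhal}; see also \cite[Thm.~3]{BS}.

\begin{proposition}[Selberg]\label{prop:trace}
Let $h$ be even and entire, with $h(z)\ll(1+|z|)^{-3}$ for $|\Im z|\le1$. Then
$$
\sum_{j}h(r_j)+h(\tfrac i2)=\int_\R k(r)h(r)\dif r
+\frac1{4\pi}\sum_{P}\frac{\ell_{P_0}\,\hat h(\ell_P)}{\sinh(\ell_P/2)}
+\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}n\hat h(2\log n),
$$
where
$$
k(r)=\frac{r\tanh\pi r}{12}
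+\frac{\frac18+\frac1{3\sqrt3}\cosh\frac{\pi r}3}{\cosh\pi r}
+\frac{\log2\pi-2\Re\psi(1+2ir)}{2\pi}.
$$
Here $P$ runs over the hyperbolic conjugacy classes of $\PSL(2,\Z)$, $P_0$ is
the underlying primitive class, and $\ell_P>0$ is given by
$2\cosh(\ell_P/2)=|\operatorname{tr}P|$.
\end{proposition}

\begin{remark}
Since $|\operatorname{tr}P|\ge3$, we have $\ell_P>\log4$. Thus the last two
sums involve $\hat h(u)$ only for $u\ge\log4$, and with non-negative
coefficients. We need nothing else about them.
\end{remark}

\section{A bound for the main term}\label{sec:main}
The middle term of $k$ is largest at $r=0$, and
$\Re\psi(1+2ir)\ge\psi(1)=-\gamma$. Hence
\begin{equation}\label{eq:kcrude}
k(r)\le\frac{|r|}{12}+\frac18+\frac1{3\sqrt3}+\frac{\log2\pi+2\gamma}{2\pi}
\le\frac{|r|}{12}+\frac45.
\end{equation}
For finer estimates we write $k=k_0-k_1+k_2-k_3$ for $r\ne0$, where
\begin{align*}
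k_0(r)&=\frac{|r|}{12}-\frac1\pi\log\frac{|r|}{\sqrt{\pi/2}},&
k_1(r)&=\frac{|r|}{6(e^{2\pi|r|}+1)},\\
k_2(r)&=\frac{\frac18+\frac1{3\sqrt3}\cosh\frac{\pi r}3}{\cosh\pi r},&
k_3(r)&=\frac{\Re\psi(1+2ir)-\log|2r|}{\pi}.
\end{align*}

\begin{proposition}\label{prop:main}
We have $k_3\ge0$, and for $T\ge1$,
$$
\int_\R k(r)h_0(r)\dif r-T\le\int_0^T\Nbar(t)\dif t
+\frac{\log T}{12\pi}+\frac1{10}.
$$
\end{proposition}
\begin{proof}
Since $\Nbar'=2k_0$ on $(0,\infty)$, partial integration gives
$\int_\R k_0h_0=\int_0^T\Nbar+\frac{131}{144}T$. Since $T-|r|\le h_0(r)\le T$,
$$
\int_\R k_1h_0\ge T\int_\R k_1-\frac13\int_0^\infty r^2e^{-2\pi r}\dif r
=\frac T{144}-\frac1{12\pi^3},
\qquad
\int_\R k_2h_0\le T\int_\R k_2=\frac{25T}{72}.
$$
For $k_3$ we use Binet's formula, in the form
$$
\psi(1+z)-\log z=\int_0^\infty\bigl(1-\lambda(t)\bigr)e^{-2zt}\dif t
\quad(\Re z>0),\qquad\lambda(t)=\coth t-\frac1t.
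$$
Comparing Taylor coefficients gives $\sinh^3t\ge t^3\cosh t$ for $t>0$, so
$\lambda$ is concave there. It increases from $0$ to $1$, with
$\lambda'(0)=\frac13$, and so $0\le\lambda(t)\le\min(t/3,1)$.

Take $z=\varepsilon+2ir$. The function $(1-\lambda(t))e^{-2\varepsilon t}$ is
convex and decreases to $0$, so its cosine transform is non-negative. Letting
$\varepsilon\to0^+$ shows that $k_3\ge0$. If we integrate against $h_0$ before
taking the limit, and use $\hat h_0(4t)=\sin^2(2Tt)/(4t^2)$, we find that
\begin{align*}
\int_\R k_3h_0
&=\frac T4-\frac1{4\pi}\int_0^\infty\lambda(t)\frac{\sin^22Tt}{t^2}\dif t\\
&\ge\frac T4-\frac1{4\pi}\left(\int_0^3\frac{\sin^22Tt}{3t}\dif t
+\frac13\right)
\ge\frac T4-\frac{\log6T+\frac32}{12\pi}.
\end{align*}
The result follows, because
$\frac{131}{144}-\frac1{144}+\frac{25}{72}-\frac14=1$ and
$\frac1{12\pi^3}+\frac{\log6+3/2}{12\pi}<\frac1{10}$.
\end{proof}

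\section{An upper bound for $\int S(t)\dif t$}\label{sec:upper}
\subsection{A majorant of $|r|$}
Let $L\ge5$ be a parameter and put $\Phi(z)=e^{-z^2}\cos^2Lz$, so that
$\Phi(iy)=e^{y^2}\cosh^2Ly$. Define
$$
P_y(z)=\frac{y^2}{z^2+y^2}\left(1-\frac{\Phi(z)}{\Phi(iy)}\right),
\qquad
W(z)=\frac2\pi\int_0^\infty\bigl(1-P_y(z)\bigr)\dif y,
$$
and, when $\Re(z^2)\ge0$,
$$
G(z)=\frac2\pi\,\Phi(z)\int_0^\infty\frac{y^2}{z^2+y^2}\,
\frac{\mathrm{d}y}{\Phi(iy)}.
$$
Clearly $G$ is even and non-negative on $\R$. Since $|z^2+y^2|\ge y^2$ and
$\int_0^\infty\cosh^{-2}Ly\dif y=1/L$,
\begin{equation}\label{eq:G}
|G(z)|\le\frac{2|\Phi(z)|}{\pi L}\qquad(\Re(z^2)\ge0).
\end{equation}

\begin{lemma}\label{lem:W}
The function $W$ is even and entire, and $W(z)=z+G(z)$ for
$\Re z\ge|\Im z|$. Moreover, $W''$ is integrable on $\R$ and
$\widehat{W''}\ge0$.
\end{lemma}
\begin{proof}
As $\Phi$ is even and entire, $(\Phi(w)-\Phi(z))/(z^2-w^2)$ is entire in
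$(z,w)$. So $1-P_y(z)$ is even and entire in $z$, and jointly continuous. It
is $O(y^{-2})$ as $y\to\infty$, locally uniformly in $z$, and hence $W$ is
even and entire. The formula for $W$ follows from
$\frac2\pi\int_0^\infty\frac{z^2}{z^2+y^2}\dif y=z$ for $\Re z>0$. By
\eqref{eq:G} and Cauchy's estimates, $W''$ decays rapidly on $\R$.

Next, $\Phi(z)=\int_0^\infty\rho(\xi)\cos\xi z\dif\xi$, where $\rho$ is a
positive combination of Gaussians. Therefore
\begin{align*}
P_y(r)&=\frac{y^2}{\Phi(iy)}\int_0^\infty\rho(\xi)\,
\frac{\cosh\xi y-\cos\xi r}{r^2+y^2}\dif\xi\\
&=\frac{y}{\Phi(iy)}\int_0^\infty\rho(\xi)\int_0^\xi
\sinh\bigl((\xi-u)y\bigr)\cos ur\dif u\dif\xi.
\end{align*}
This is a positive superposition of cosines, and so is $-P_y''$. Hence
$W''=-\frac2\pi\int_0^\infty P_y''\dif y$ is positive definite, and its
Fourier transform is non-negative.
\end{proof}

\subsection{A minorant of $|r|$}
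Let $g(r)=e^{-r^2/4}/(2\sqrt\pi)$, so that $\hat g(u)=e^{-u^2}$, and define
$$
U(z)=2z\int_0^zg(x)\dif x-z^2g(z).
$$
This is even and entire, and $U(z)-z$ decays rapidly as $\Re z\to+\infty$ with
$|\Im z|\le1$. For real $r$, put
\begin{equation}\label{eq:H}
H(r)=|r|-U(r)=2|r|\int_{|r|}^\infty g(x)\dif x+r^2g(r).
\end{equation}

\begin{lemma}\label{lem:U}
We have $0\le H(r)\le|r|$ for $r\in\R$, and $\widehat{U''}(u)\le0$ for
$u\ge\log4$.
\end{lemma}
\begin{proof}
That $H\ge0$ is clear from \eqref{eq:H}, and $U\ge0$ because
$\int_0^rg\ge rg(r)$ for $r\ge0$. We have $U''=(4-r^2)g-(r^2g)''$, and the
Fourier transform of $r^2g(r)$ is $(2-4u^2)e^{-u^2}$. Thus
$$
\widehat{U''}(u)=(2+6u^2-4u^4)e^{-u^2}.
$$
This is negative for $u^2\ge1.8$, and $(\log4)^2>1.9$.
\end{proof}

\subsection{Applying the trace formula}
\begin{proposition}\label{prop:bound}
Put $B=\int_\R k(r)H(r)\dif r+U(\frac i2)$. Then for $T\ge1$,
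$$
\int_0^TS(t)\dif t\le
\int_\R\left(\frac T{12}+\frac{|r|}6+\frac85\right)G(r)\dif r
-W(\tfrac i2)+\bigl|G(T+\tfrac i2)\bigr|+2B+\frac{\log T}{12\pi}+\frac1{10}.
$$
\end{proposition}
\begin{proof}
Let
$$
h(z)=\tfrac12W(z-T)+\tfrac12W(z+T)+W(z)-2U(z).
$$
This is even and entire. It decays rapidly in $|\Im z|\le1$, since the linear
parts cancel. By Lemmas~\ref{lem:W} and \ref{lem:U},
$$
-u^2\hat h(u)=(1+\cos Tu)\widehat{W''}(u)-2\widehat{U''}(u)\ge0
\qquad(u\ge\log4),
$$
while on the real line
$$
h(r)-h_0(r)=\tfrac12G(r-T)+\tfrac12G(r+T)+G(r)+2H(r)\ge0.
$$
As $k$ and $G$ are even, Proposition~\ref{prop:trace} gives
\begin{align*}
\int_0^TN(t)\dif t&\le\sum_jh(r_j)\le\int_\R kh-h(\tfrac i2)\\
&=\int_\R kh_0+\int_\R\bigl(k(T+r)+k(r)\bigr)G(r)\dif r
+2\int_\R kH-h(\tfrac i2).
\end{align*}
Finally, $h(\frac i2)=T+\Re G(T+\frac i2)+W(\frac i2)-2U(\frac i2)$, and we
apply Proposition~\ref{prop:main} and \eqref{eq:kcrude}.
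\end{proof}

\section{Bounding the constant $B$}\label{sec:B}
\begin{lemma}\label{lem:B}
We have $B<0.45$.
\end{lemma}
\begin{proof}
By \eqref{eq:H} and Fubini's theorem, for $s>-1$,
$$
\mu(s):=\int_\R|r|^sH(r)\dif r=\frac{s+4}{s+2}\int_\R|r|^{s+2}g(r)\dif r
=\frac{s+4}{s+2}\cdot\frac{2^{s+2}}{\sqrt\pi}\,
\Gamma\!\left(\frac{s+3}2\right).
$$
Thus $\mu(0)=4$ and $\mu(1)=40/(3\sqrt\pi)$. Also $\mu'(0)=3-2\gamma$, since
$\psi(\frac32)=2-\gamma-2\log2$. It follows that
$$
\int_\R k_0H=\frac{10}{9\sqrt\pi}-\frac{3-2\gamma-2\log\frac\pi2}{\pi}<0.33.
$$
Next, since $H(r)\le|r|$,
$$
\int_\R k_2H\le2\int_0^\infty r\left(\frac{e^{-\pi r}}4
+\frac{e^{-2\pi r/3}+e^{-4\pi r/3}}{3\sqrt3}\right)\dif r
=\frac{4+5\sqrt3}{8\pi^2}<0.17.
$$
Lastly,
$$
U(\tfrac i2)=-\int_0^{1/2}g(iy)\dif y+\tfrac14g(\tfrac i2)
\le\frac{e^{1/16}-2}{8\sqrt\pi}<-0.06.
$$
As $k\le k_0+k_2$ and $H\ge0$, the lemma follows on adding these bounds.
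\end{proof}

\section{Verifying Theorem~\ref{th:main}}\label{sec:verify}
\subsection{The terms depending on $L$}
\begin{lemma}\label{lem:mass}
We have
$$
\int_\R G(r)\dif r\le\frac{\pi^2}{12}
\left(\frac1{L^2}-\frac{1.128}{L^3}+\frac{1.3}{L^5}\right).
$$
\end{lemma}
\begin{proof}
Apply $e^{-x}/x=1/x-\int_0^1e^{-sx}\dif s$ with $x=r^2+y^2$. Since
$e^{-sy^2}\ge1-sy^2$ and
$\int_\R e^{-sr^2}\cos^2Lr\dif r\ge\frac12\sqrt{\pi/s}$, we obtain
$$
\int_\R\frac{e^{-r^2-y^2}\cos^2Lr}{r^2+y^2}\dif r
\le\frac{\pi(1+e^{-2Ly})}{2y}-\sqrt\pi\left(1-\frac{y^2}3\right).
$$
Multiplying by $2y^2/(\pi\cosh^2Ly)$ and integrating over $y>0$ gives
\begin{align*}
\int_\R G(r)\dif r&\le\int_0^\infty\frac{4y\dif y}{e^{2Ly}+1}
-\frac2{\sqrt\pi}\int_0^\infty\frac{y^2-y^4/3}{\cosh^2Ly}\dif y\\
&=\frac{\pi^2}{12L^2}
-\frac2{\sqrt\pi}\left(\frac{\pi^2}{12L^3}-\frac{7\pi^4}{720L^5}\right).
\end{align*}
It remains to note that $2/\sqrt\pi>1.128$ and $7\pi^{3/2}/30<1.3$.
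\end{proof}

\begin{lemma}\label{lem:pole}
We have
$$
-W(\tfrac i2)\le\left(\frac{\pi e^{1/4}}{6L^3}+\frac{44}{\pi L^5}\right)e^L
+\frac L{9\pi}-\frac2{\pi L}.
$$
\end{lemma}
\begin{proof}
Put $v=2Ly$, $x=\frac14-y^2$ and $Q=(1+\cosh L)/(1+\cosh v)$. Then
$$
P_y(\tfrac i2)=y^2Q\,\frac{e^x-1}x+\frac{y^2}x(Q-1)
\le(e^{1/4}-1)\frac{v^2}{L^2}Q+\frac{v^2}{L^2-v^2}(Q-1),
$$
because $(e^x-1)/x$ is increasing. Expanding $\cosh L-\cosh v$ as a power
series, we get
$$
(1+\cosh v)\bigl(P_y(\tfrac i2)-1\bigr)\le
(e^{1/4}-1)(1+\cosh L)\frac{v^2}{L^2}
+\sum_{m,n\ge1}\frac{L^{2m}v^{2n}}{(2m+2n)!}-2.
$$
The integral $\int_0^\infty v^{2n}(1+\cosh v)^{-1}\dif v$ equals $1$ for $n=0$
and $\pi^2/3$ for $n=1$, and it never exceeds $2(2n)!$. Writing
$c_m=2\sum_{n\ge2}(2n)!/(2m+2n)!$, we deduce that
\begin{equation}\label{eq:pole}
-\pi L\,W(\tfrac i2)\le\frac{\pi^2}{3L^2}
\Bigl[(e^{1/4}-1)(1+\cosh L)+\cosh L-1\Bigr]+\sum_{m\ge1}c_mL^{2m}-2.
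\end{equation}
The expression in square brackets is at most $\frac12e^{L+1/4}$, since
$\frac32e^{1/4}<2$.

For fixed $m$, the numbers $b_j=j!/(j+2m)!$ decrease, and they satisfy
$$
(2m-1)b_j=(j+2m)b_j-(j+1+2m)b_{j+1}.
$$
Telescoping, we have
$$
c_m=2(b_4+b_6+\cdots)\le b_4+\sum_{j\ge4}b_j
=\frac{4m+3}{2m-1}\cdot\frac{24}{(2m+4)!}.
$$
This is at most $88/(2m+4)!$ for $m\ge2$, and it equals $88/6!+\frac19$ for
$m=1$. So the sum in \eqref{eq:pole} is at most $44e^L/L^4+L^2/9$.
\end{proof}

\begin{proposition}\label{prop:explicit}
If $L\ge5$ and $T\ge\sqrt{L+4}$, then
\begin{align*}
\int_0^TS(t)\dif t&\le\frac{\pi^2T}{144}
\left(\frac1{L^2}-\frac{1.128}{L^3}+\frac{1.3}{L^5}\right)\\
&\quad+\left(\frac{\pi e^{1/4}}{6L^3}+\frac{44}{\pi L^5}\right)e^L
+\frac L{9\pi}+\frac{\log T}{12\pi}+1.
\end{align*}
\end{proposition}
\begin{proof}
We have
$|\Phi(T+\frac i2)|\le e^{1/4-T^2}\cosh^2\frac L2\le e^{L-T^2}\le e^{-4}$.
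So \eqref{eq:G} and Lemma~\ref{lem:mass} give
$$
\int_\R\left(\frac{|r|}6+\frac85\right)G(r)\dif r+\bigl|G(T+\tfrac i2)\bigr|
\le\frac2{\pi L}\left(\frac16+\frac{\pi^3}{15L}+e^{-4}\right)<\frac2{\pi L}.
$$
Now insert Lemmas~\ref{lem:B}, \ref{lem:mass} and \ref{lem:pole} into
Proposition~\ref{prop:bound}.
\end{proof}

\subsection{The range $1<T\le e^{13/2}$}
For $T\le3$ we have $N=0$ on $[0,T]$, so
$$
\int_0^TS(t)\dif t=-\frac{T^3}{36}
-\frac{T^2}\pi\left(\frac32-\log\frac T{\sqrt{\pi/2}}\right)
+\frac{131}{144}T<3.
$$
For $3\le T\le e^{13/2}$, take $L=5$ in Proposition~\ref{prop:explicit}. This
yields
$$
\int_0^TS(t)\dif t\le0.032\,\frac{\pi^2T}{144}+1.47+0.18+0.18+1.
$$
Since $E(T)\ge E(e^{13/2})>0.047\,\pi^2/144$, the inequality \eqref{eq:all}
holds in both cases.

\subsection{The range $T\ge e^{13/2}$}
Take $L=\log T-\frac32$. Then $e^L<3.2556\,\pi^2T/144$, and
Proposition~\ref{prop:explicit} gives
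\begin{equation}\label{eq:large}
\int_0^TS(t)\dif t\le\frac{\pi^2T}{144}
\left(\frac1{L^2}+\frac{1.061}{L^3}+\frac{47}{L^5}\right)+\frac L{16}+1.04.
\end{equation}
Subtracting $TE(T)=\frac{\pi^2T}{144}(L+8.09125)(L+\frac32)^{-3}$, we obtain
\begin{equation}\label{eq:excess}
\int_0^TS(t)\dif t-TE(T)\le\frac L{16}+1.04-A(L)\Delta(L),
\end{equation}
where $A(L)=\pi^2e^{L+3/2}/(144L^3)$ and
$$
\Delta(L)=\left(1+\frac3{2L}\right)^{-3}
\left(3.59125-\frac{6.75}L-\frac{3.375}{L^2}\right)-1.061-\frac{47}{L^2}.
$$
The functions $\Delta(L)$, $A(L)$ and $A(L)/L$ are increasing for $L\ge5$, and
we have the following bounds.
$$
\begin{array}{c|cccccc}
L&5&6&7&8&9&10\\\hline
\Delta(L)&>-1.99&>-1.16&>-0.60&>-0.19&>0.12&>0.36\\
A(L)&&<0.58&<0.99&<1.79&<3.42&>6.76
\end{array}
$$
If $L\in[n,n+1]$ with $n\in\{5,6,7,8\}$, then
$-A(L)\Delta(L)\le A(n+1)|\Delta(n)|<1.2$. If $L\ge9$, then $\Delta(L)>0$. So
for $L\le10$ the right-hand side of \eqref{eq:excess} is less than
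$1.665+1.2<3$.

For $L\ge10$ we have
$$
A(L)\Delta(L)\ge\frac L{10}A(10)\Delta(10)>0.24L>\frac L{16}+1.04,
$$
so the right-hand side of \eqref{eq:excess} is negative. Hence \eqref{eq:BP}
holds for $T\ge e^{23/2}$. As $e^{23/2}<10^5$, Theorem~\ref{th:main} is
proved. \qed

\subsection{Proof of Corollary~\ref{cor:list}}
Let $N^-\le N$ be the minorant given by the list. The values recorded in
\cite[\S6.3]{BP} are
$$
\int_0^{178}N^-(t)\dif t>121\,643.206
\quad\text{and}\quad
\int_0^{178}\Nbar(t)\dif t<121\,643.024;
$$
neither depends on the list being complete. Since $178E(178)<1.04$, the
inequality \eqref{eq:all} gives $\int_0^{178}(N-N^-)<3.86$. An omitted
$r_j\le174$ would contribute at least $4$ to this integral. \qed

\end{document}
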